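# Poincaré–Lovelock metrics with bounded measurable conformal infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin proved that sufficiently regular conformally compact Lovelock metrics have Fefferman–Graham expansions, and that conformal classes on $S^n$ that are $C^{2,\theta}$-close to the round one have Lovelock fillings. We strengthen both results. Every measurable conformal class that is $L^\infty$-close to the round one has a filling, and every Lovelock metric near the hyperbolic metric arises in this way. The same holds near any nondegenerate filling. We also prove the expansion for asymptotically hyperbolic Lovelock metrics that have smooth conformal infinity and a merely continuous compactification. To my knowledge both results are new even for Einstein metrics.

## 1. Introduction

Let $n\ge3$. Let $\overline M$ be a compact connected $(n+1)$-manifold with interior $M$, boundary $X$ and boundary defining function $x$. Consider the Lovelock equation
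$$\sum_{1\le q\le n/2}\alpha_qE^{(2q)}(g)=\lambda g .$$
As in Albin [1], we assume that metrics of some constant curvature $-\kappa<0$ solve it, and that
$$\mathbf A_1=\sum_q\alpha_q\Big(-\frac\kappa2\Big)^{q-1}\frac{(n-2)!\,(2q)!}{2\,(n-2q)!}\ne0 .$$
We scale so that $\kappa=1$.

Put $K_g=R_g+\frac12g^2$, in the notation of double forms, so that $K_g=0$ means constant curvature $-1$. By the contraction formula [1, Lemma 1.1], the part of the equation linear in $K_g$ is $\mathbf A_1$ times the Einstein contraction of $K_g$. Dividing by $\mathbf A_1$ and reversing the trace, we can write the equation as
$$\mathcal E(g):=\operatorname{Ric}(g)+ng+Q(K_g)=0. \tag{1.1}$$
Here $Q$ is an $O(n+1)$-equivariant polynomial vanishing to second order at $0$. Every metric satisfies the Bianchi identity $\operatorname{div}\mathcal E=\frac12d\operatorname{tr}\mathcal E$. The Einstein equation is the case $Q=0$.

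### Previous results

*Existence.* Graham and Lee [12] constructed Einstein fillings of the conformal classes $C^{2,\theta}$-close to the round sphere. Biquard [6] and Lee [17] extended this to perturbations of nondegenerate Einstein metrics. Bahuaud and Lee [5] lowered the hypothesis on the sphere to $C^{1,1}$-closeness, the weakest smallness hypothesis I know of. For (1.1), Albin [1] proved the $C^{2,\theta}$ result on the ball. The four-dimensional continuity method of Chang and Ge [9] concerns regular classes of nonnegative Yamabe type.

*Expansions.* Albin [1] extended the Fefferman–Graham expansion [11] to (1.1), assuming sufficient boundary regularity. For Einstein metrics, a $C^2$ compactification with smooth conformal infinity suffices, by Chruściel, Delay, Lee and Skinner [10]. See also [7], and [3] for $W^{2,p}$ compactifications in dimension four. Yu [19] proved polyhomogeneity for asymptotically hyperbolic Lovelock metrics with a $C^2$ compactification and smooth conformal infinity.

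### New results

Let $\mathcal A$ denote the functions or tensors near $X$ that stay bounded under repeated application of $x\partial_x$ and the tangential derivatives $\partial_y$. A *background* is a smooth metric on $M$ which near $X$ has the form
$$g_0=x^{-2}(dx^2+h_x),\qquad h_0\text{ smooth},\qquad h_x-h_0\in x\mathcal A .$$
Fix $\theta\in(0,1)$. We write $C^{k,\theta}$ for the uniform Hölder spaces of the complete metric $g_0$. Membership in them implies neither decay nor the existence of boundary values.

Let $W(g)^k=g^{ij}(\Gamma(g)-\Gamma(g_0))^k_{ij}$. It vanishes exactly when $\mathrm{id}:(M,g)\to(M,g_0)$ is harmonic. Call $g_0$ *nondegenerate* if:

* $\mathcal E(g_0)=0$ and $\operatorname{Ric}(g_0)<0$;
* the linearization of $2\mathcal E(g)-\mathcal L_{W(g)}g$ at $g_0$ is elliptic, and is an isomorphism $x^\delta C^{2,\theta}\to x^\delta C^{0,\theta}$ for some $\delta\in(0,\frac32)$.

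If $Q=0$, or if $g_0$ is hyperbolic, this linearization is $\Delta_L+2n$. By [17, Theorem C and Proposition D], it is an isomorphism for $0<\delta<n$ when its $L^2$ kernel is trivial. The kernel is trivial in nonpositive curvature [17, proof of Theorem A]. So the hyperbolic ball, and every conformally compact hyperbolic manifold, is nondegenerate for every equation (1.1).

Let $\mathcal T$ be the bundle of $h_0$-trace-free symmetric 2-tensors on $X$. Each measurable conformal class contains exactly one metric $\gamma_a$ of the form
$$\gamma_a^{-1}=h_0^{-1}+a,\qquad a\text{ a section of }\mathcal T .$$
The norm $\|a\|_\infty$ is small exactly when the class contains a metric uniformly close to $h_0$.

We say that $g$ has a *Fefferman–Graham expansion* with boundary metric $\gamma$ if, after a diffeomorphism near the boundary that extends continuously by the identity,
$$g=x^{-2}(dx^2+h),\qquad h\sim\gamma+\sum_{j\ge2}\sum_{l=0}^{l_j}h_{j,l}\,x^j(\log x)^l ,$$
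with the following properties.

* The coefficients are smooth, and the remainders lie in $x^N\mathcal A$ for arbitrarily large $N$.
* Below order $n$ only even powers occur, without logarithms.
* For odd $n$ there are no logarithms. For even $n$ the first possible one is $x^n\log x$.
* The terms preceding $h_{n,0}$ are locally determined by $\gamma$, and all terms are locally determined by $(\gamma,h_{n,0})$.

**Theorem A.** *Let $g_0$ be nondegenerate. There are $\varepsilon,\varepsilon',C>0$ with the following properties.*

1. *For each $a\in L^\infty(X;\mathcal T)$ with $\|a\|_\infty<\varepsilon$ there is a smooth complete metric $g_a$ with*
$$\mathcal E(g_a)=0,\qquad W(g_a)=0,\qquad \|g_a-g_0\|_{2,\theta}\le C\|a\|_\infty ,$$
*such that $x^2g_a\to dx^2+\gamma_a$ nontangentially at almost every point of $X$. The map $a\mapsto g_a$ is smooth from $L^\infty$ to $C^{2,\theta}$.*
2. *Conversely, let $g$ be a smooth solution of (1.1) with $\|g-g_0\|_{2,\theta}<\varepsilon'$. There is a unique $a$ such that $g=f^*g_a$ for a diffeomorphism $f$ at bounded distance from the identity. If $W(g)=0$, then $g=g_a$.*
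3. *If $a$ is continuous, then $x^2g_a$ is continuous on $\overline M$. If $a$ is smooth on an open set $U$, then $g_a$ has a Fefferman–Graham expansion near each point of $U$, for any smooth representative of $[\gamma_a]$.*

**Theorem B.** *Let $g$ be a smooth solution of (1.1) on $X\times(0,r)$ whose sectional curvatures tend to $-1$ as $x\to0$. Suppose that $x^2g$ extends continuously to a Riemannian metric at $x=0$, and that the conformal infinity contains a smooth metric $\gamma$. Then $g$ has a Fefferman–Graham expansion with boundary metric $\gamma$. For Einstein metrics the curvature hypothesis is automatic.*

No rate of convergence is assumed in Theorem B. The next statement shows that Theorem A reaches new classes even among smooth ones, and that its exponent $\infty$ is sharp.

**Corollary C.** *(i) For every equation (1.1), the ball carries solutions with sectional curvature arbitrarily close to $-1$ whose conformal infinity is smooth and has negative Yamabe constant. No such class contains a metric $C^{1,1}$-close to the round one, even after a diffeomorphism.*

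*(ii) For the Einstein equation on the ball with $n=4k-1\ge7$, smallness in $L^\infty$ cannot be replaced by smallness in $L^p$ for any $p<\infty$.*

The results remain perturbative or local near $X$, and I do not treat the case $\mathbf A_1=0$.

### Method

The difficulty is that $0$ is an indicial root, so the linearized operator is not invertible on bounded tensors. We use instead that constant tangential tensors are exact solutions in the half-space, and we measure the deviation from them in a Carleson norm.

This use of Carleson norms is inspired by Koch–Tataru [16] and by Koch–Lamm's work on Ricci flow with $L^\infty$ data [15]. The gauge is that of [10, 12], and Lemma 9 uses Angenent's parameter trick [4]. The view of $a\mapsto g_a$ as a nonlinear Poisson transform comes from Biquard–Mazzeo [8].

## 2. The structure of the gauged equation

In §§2–4, $g_0$ is any background. After rescaling $x$ and $h_x$, we may assume that the collar is $\{x\le10\}$ and that $h_0$ has injectivity radius greater than $10$.

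An $h_0$-orthonormal frame $E_i$ gives the $g_0$-orthonormal frame
$$e_0=x\partial_x,\qquad e_i=x(h_0^{-1}h_x)^{-1/2}E_i .$$
We fix finitely many such frames covering $X$. They identify symmetric 2-tensors on the collar with $x$-dependent sections of
$$\operatorname{Sym}^2(\mathbb R\oplus TX)=\mathcal T\oplus\mathcal N,\qquad \mathcal N=\mathcal T^\perp .$$
Write $u=A+w$ accordingly. Put $D=D_0=x\partial_x$ and $D_i=x\nabla^{h_0}_{E_i}$, so that
$$D_i=DD_i-D_iD. \tag{2.1}$$
With $0\le\mu,\nu\le n$, set
$$z_1(u)=(w,\ D_\mu u),\qquad z(u)=(w,\ D_\mu u,\ D_\mu D_\nu u).$$
Thus $z(u)$ is the 2-jet of $u$ with $A$ omitted.

Define $g_u$ by $g_u^{-1}=g_0^{-1}+u$. Let $P(u)$ be $-2\mathcal E(g_u)+\mathcal L_{W(g_u)}g_u$ with both indices raised by $g_u$. On the collar put $p(u)=\frac1n\sum_{i\ge1}P(u)^{ii}$.

Fix a smooth nondecreasing function $\chi$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $\chi_s=\chi(x/s)$ and
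$$\Phi(u)=P(u)-(1-\chi_2)\,p(u)A. \tag{2.2}$$
Since $A$ is trace-free, $\Phi(u)=0$ is equivalent to $P(u)=0$. If $\mathcal E(g_0)=0$, then $d\Phi(0)$ is the linearization in the definition of nondegeneracy.

### The half-space

For $g_0=x^{-2}(dx^2+dy^2)$ we omit the cutoff in (2.2). Then $\Phi(u)=F(A,z)$ for a universal smooth function $F$.

Here $\nabla_{e_0}=D$ and $\nabla_{e_i}=D_i+J_i$, where $J_i$ is the action on tensors of the skew map $e_i\mapsto e_0$, $e_0\mapsto-e_i$. The linearization of $F$ at $0$ is
$$L_H=\nabla^*\nabla-2+2I\operatorname{tr}=-D^2+nD-\sum D_i^2-2\sum J_iD_i+V, \tag{2.3}$$
where $V=-\sum J_i^2-2+2I\operatorname{tr}$. Direct calculation shows that $J_i\mathcal T\subset\mathcal N$, and that $V$ equals

* $0$ on $\mathcal T$;
* $n+1$ on the tensors $e_0\otimes e_i+e_i\otimes e_0$;
* $2n$ on the span of $I$ and $e_0\otimes e_0$.

### General backgrounds

Below, $c$ denotes a coefficient depending on $(x,y,A,z)$, for small $(A,z)$, with all derivatives in $(\log x,y,A,z)$ bounded. A smooth second-order operator on $M$ is of *model type* if in our frames on $\{x\le2\}$ it equals $F(A,z)+xc$.

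The operator (2.2) is of model type. Indeed, it is a universal expression in the frame derivatives of $u$ and of the structure functions of $e_\mu$. These structure functions differ from those of the half-space by elements of $x\mathcal A$.

A smooth second-order operator is *admissible* if on $\{x\le2\}$ it is a finite sum of terms of the following kinds:
$$\text{(I) } xc,\qquad \text{(II) } c\,(z,z),\qquad \text{(III) } c\,z\ \text{ with values in }\mathcal N,\qquad \text{(IV) } c(y,A)\,D_\mu z_1 .$$

**Lemma 1.** *If $\Phi$ is of model type, then on $\{x\le2\}$ it equals $nDA$ plus admissible terms.*

*Proof.* By a partition of unity it suffices to treat $F$. Put $t=\log x$ and consider metrics
$$g=\ell(t)^2dt^2+x^{-2}H(t)^{-1},$$
where $H$ is a symmetric $n\times n$ matrix. The shape operator of the flat slices and the tangential Ricci endomorphism are
$$\mathsf S=-\ell^{-1}\big(I+\tfrac12(DH)H^{-1}\big),\qquad \operatorname{Ric}^{\rm tan}=-\ell^{-1}D\mathsf S-(\operatorname{tr}\mathsf S)\mathsf S .$$
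The field $W$ is a multiple of $\partial_t$.

If $\ell=1$ and $H=H_0=I+A$ is constant, then $g$ is hyperbolic and $W=(n-\operatorname{tr}H_0)\partial_t=0$. Hence $F(A,0)=0$.

Now linearize at this metric, in directions depending only on $t$. The term $Q$ does not contribute. By the symmetry $y\mapsto-y$, mixed components do not contribute to the tangential block. For the other variations write $\dot H=\dot A+\dot\varphi I$.

Modulo multiples of $I$, the variation of $\operatorname{Ric}^{\rm tan}$ is $\frac12(D^2\dot H-nD\dot H)H_0^{-1}$. The variation of the tangential block of $\mathcal L_Wg$ is a multiple of the slice metric. Therefore
$$\dot P^{\rm tan}\equiv-(D^2-nD)\dot H\quad\text{modulo multiples of }H_0 .$$
The $\mathcal T$-component of $\dot\Phi$ is $\dot P^{\rm tan}-\frac1n(\operatorname{tr}\dot P^{\rm tan})H_0$, and this operation kills multiples of $H_0$. So that component equals
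$$-(D^2-nD)\dot A+A\,(D^2-nD)\dot\varphi .$$

Thus, in the $\mathcal T$-component of $F_z(A,0)z$, the coefficient of $w$ is zero and that of $DA$ is $n$. Every other term there is of type (IV); for $D_iA$ use (2.1). The $\mathcal N$-component is of type (III). The Taylor remainder in $z$ is of type (II). ∎

## 3. Carleson estimates

Let $dm=x^{-1}dx\,d\mathrm{vol}_{h_0}$, and let $T_r(y)=(0,r)\times B_r(y)$ for $r\le1$. For $\eta\ge0$ define
$$[f]_\eta^2=\sup_{y,r}\ r^{-n}\int_{T_r(y)\cap\{x>\eta\}}|f|^2\,dm .$$
Let $[f]^*_\eta$ be the least constant such that
$$\Big|\int\langle f,v\rangle\,dm\Big|\le[f]_\eta^*\Big(r^n\|v\|_\infty+r^{n/2}\|z_1(v)\|_{L^2(dm)}\Big)$$
for all $y,r$ and all $v\in C^1_c(T_r(y)\cap\{x>\eta\})$. Define Banach spaces $\mathcal X$ and $\mathcal Y$ by the norms
$$\|u\|_{\mathcal X}=\|u\|_{2,\theta}+[z(u)]_0,\qquad \|f\|_{\mathcal Y}=\|f\|_{0,\theta}+[f]_0+[f]_0^* .$$

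A layer $\{\eta<x<C\eta\}$ meets $T_r$ in measure $O(r^n)$, and $\int_{T_r}x\,dm=O(r^{n+1})$. It follows that, uniformly for small $\eta$:

* multiplication by $\chi_\eta$ is bounded on $\mathcal Y$;
* $\|f\|_{\mathcal Y}\le C\|f\|_{0,\theta}$ if $f$ is supported in such a layer;
* $\|(1-\chi_\eta)f\|_{\mathcal Y}=O(\eta)$ if $f\in xC^{0,\theta}$.

For $\Phi$ of model type, write $\Phi(u)=\Phi(0)+Lu+N(u)$, where $L=d\Phi(0)$. On $\{x\le2\}$,
$$L=L_H+x\cdot(\text{an operator of order}\le2\text{ in the }D_\mu\text{ with coefficients in }\mathcal A). \tag{3.1}$$

**Lemma 2.** *An admissible operator is a smooth map from a small ball of $\mathcal X$ to $\mathcal Y$, with bounded derivatives. It is jointly smooth in any parameter on which its coefficients depend smoothly.*

*The operator $N$ is admissible. If $\|u\|_{2,\theta}\le\sigma$ is small and $v\in C_c^1$ has support $T\subset\{x<1\}$, then $|N(u)|\le C(\sigma|z|+\sigma^2x)$ and*
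$$\Big|\int\langle N(u),v\rangle dm\Big|\le C\|v\|_\infty\int_T(|z|^2+\sigma^2x)\,dm+C\sigma\|z\|_{L^2(T)}\|z_1(v)\|_{L^2}, \tag{3.2}$$
*where $z=z(u)$.*

*Proof.* Terms (I) and (II) are estimated in $L^1(dm)$ and paired with $\|v\|_\infty$. Terms (III) pair only with the $\mathcal N$-part of $v$, so Cauchy–Schwarz applies. For (IV), integration by parts gives
$$\Big|\int\langle c\,D_\mu z_1,v\rangle dm\Big|\le C\int|z_1|\,\big(|D_\mu c|\,|v|+|c|\,|D_\mu v|+x|c|\,|v|\big)\,dm .$$

So each term is a bounded multilinear map into $\mathcal Y$ of $u\in\mathcal X$ and of its coefficient. The coefficient is taken in the Banach algebra $C^{0,\theta}$ for (I)–(III), and in the Banach algebra $\{c\in C^{1,\theta}:[D_\mu c]_0<\infty\}$ for (IV). By the chain rule and Taylor's formula, composition with smooth functions is smooth on both algebras. This proves the first assertion.

By Lemma 1, $N$ is admissible, since the term $nDA$ cancels. Its coefficients of type (I) vanish to second order at $(A,z)=0$, and those of types (III) and (IV) vanish there. In particular, in (IV) we have $|c|\le C\sigma$ and $|D_\mu c|\le C(|z|+\sigma x)$. The stated estimates follow. ∎

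The usual energy of $L_H$ need not be positive for the measure $dm$. We repair this with a frequency-dependent multiplier.

**Lemma 3.** *On the half-space there is a linear operator $\Psi$ such that, for all $u\in C_c^2$,*
$$\|\Psi u\|_\infty\le C\|u\|_\infty,\qquad \|z_1(\Psi u)\|_{L^2}\le C\|z_1(u)\|_{L^2},\qquad \int\langle L_Hu,\Psi u\rangle dm\ge\tfrac12\|z_1(u)\|_{L^2}^2 .$$

*Proof.* Take the Fourier transform in $y$ and put $k=x\xi$. Then $L_H$ becomes $-D^2+nD+\mathsf M(k)$, where
$$\mathsf M(k)=-\sum_j(ik_j+J_j)^2-2+2I\operatorname{tr}=|k|^2-2i\sum_jk_jJ_j+V .$$
The first expression shows that $\mathsf M\ge-2$. Since $J_j\mathcal T\subset\mathcal N$, the second gives, for a vector $v$ with $\mathcal N$-part $w$,
$$\langle \mathsf Mv,v\rangle\ge|k|^2|v|^2+(n+1)|w|^2-C|k||v||w| .$$
Hence there are $C_0,k_0>0$ such that
$$\mathsf M\ge-\min(2,C_0|k|^2),\qquad \langle \mathsf Mv,v\rangle\ge\tfrac12|k|^2|v|^2+|w|^2-C_0\mathbf 1_{|k|\le k_0}|k|^2|v|^2. \tag{3.3}$$

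Put
$$C_1=\tfrac{17}2C_0,\qquad b=(1+C_1|k|^2)^{-3/4},\qquad s=-\frac{Db}b=\frac32\cdot\frac{C_1|k|^2}{1+C_1|k|^2}.$$
With $v=b\hat u$ we have $bD\hat u=(D+s)v$. Integration by parts for the measure $x^{-1}dx\,d\xi$ gives
$$\operatorname{Re}\int\langle \widehat{L_Hu},b^2\hat u\rangle=\int|Dv|^2+s(n-s)|v|^2+\langle \mathsf Mv,v\rangle .$$

Since $n\ge3$ and $s\le\frac32$, we have $s(n-s)\ge\frac32s$. The function $\frac32s$ is increasing and concave in $|k|^2$, vanishes at $0$, and equals $\frac{17}8$ when $C_0|k|^2=2$. So
$$s(n-s)\ge\tfrac{17}{16}\min(2,C_0|k|^2).$$
By the first inequality in (3.3), there is $c_0>0$ with
$$\operatorname{Re}\int\langle\widehat{L_Hu},b^2\hat u\rangle\ge c_0\int_{|k|\le k_0}|k|^2|\hat u|^2 .$$

On the other hand,
$$\operatorname{Re}\int\langle\widehat{L_Hu},\hat u\rangle=\int|D\hat u|^2+\langle \mathsf M\hat u,\hat u\rangle .$$
By the second inequality in (3.3), the multiplier $\Psi=1+(C_0/c_0)b^2$ gives the required lower bound.

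The multiplier $b^2$ is convolution in $y$ with a Bessel kernel, which is positive and has integral $1$. This gives the $L^\infty$ bound. The bound on $z_1(\Psi u)$ follows from Plancherel's theorem and $|D(b^2)|\le C|k|$. ∎

**Lemma 4.** *If $L$ satisfies (3.1), then for all $u\in C^{2,\theta}$ and $\eta\ge0$,*
$$[z(u)]_\eta\le C\big(\|u\|_{C^2}+[Lu]_\eta+[Lu]_\eta^*\big),$$
*with $C$ independent of $\eta$.*

*Proof.* By monotone convergence we may assume $\eta>0$. Put $\sigma=\|u\|_{C^2}$. By covering, it suffices to treat boxes $T_r(y)$ with $r$ below a fixed small constant. A layer $\eta<x<C\eta$ contributes only $O(\sigma^2r^n)$.

Use normal coordinates at $y$ and a radially parallel frame, and let $D_\mu$ and $L_H$ now denote the flat operators. By (2.1) and (3.1), on $T_{3r}$,
$$L-L_H=\sum\epsilon_{\mu\nu}D_\mu D_\nu+O(x),$$
where the $\epsilon_{\mu\nu}$ are independent of $x$, with $|\epsilon|\le Cr$ and $|\nabla\epsilon|\le C$.

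Let $\zeta$ be the product of $\chi_{2\eta}(1-\chi_r)$ and a standard cutoff for $B_r\subset B_{2r}$. Its $D_\mu$-derivatives of orders one and two are bounded and have $L^1(dm)$ norm $O(r^n)$. Put
$$v=\Psi(\zeta u),\qquad E=\|z_1(\zeta u)\|_{L^2}.$$
Then $\|v\|_\infty\le C\sigma$ and $\|z_1(\zeta v)\|_{L^2}\le C(E+\sigma r^{n/2})$.

Pair the identity
$$L_H(\zeta u)=\zeta Lu+[L,\zeta]u-(L-L_H)(\zeta u)$$
with $v$. In the first term, absorb the smooth volume density into the test section. In the $\epsilon$-terms, integrate by parts once. Lemma 3 gives
$$E^2\le C[Lu]_\eta^*\,(\sigma r^n+r^{n/2}E)+C\sigma^2r^n+CrE^2 .$$
For small $r$ this proves the estimate for $z_1(u)$.

Finally, (2.3) gives $\sum D_\mu^2u=-Lu+O(|z_1|+\sigma x)$. On a $g_0$-ball $B$ of fixed small radius, apply the interior $L^2$ elliptic estimate to $u$ minus its mean. With Poincaré's inequality this yields
$$\int_B|D_\mu D_\nu u|^2dm\le C\int_{2B}\big(|Lu|^2+|z_1|^2+\sigma^2x^2\big)dm .$$
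Summing over a cover of bounded multiplicity completes the proof. ∎

**Lemma 5.** *Let $\Phi$ be of model type. If $\|u\|_{2,\theta}+\|\Phi(u)-\Phi(0)\|_{\mathcal Y}\le\sigma$ and $\sigma$ is small, then $\|u\|_{\mathcal X}\le C\sigma$.*

*Proof.* For $\eta>0$ the number $E_\eta=[z(u)]_\eta$ is finite. Lemmas 2 and 4 give
$$E_\eta\le C_2(\sigma+\sigma E_\eta+E_\eta^2).$$
Also $E_1=0$ and $E_{\eta/2}\le E_\eta+C\sigma$.

If $E_\eta\le2C_2\sigma$, then $E_{\eta/2}=O(\sigma)$. For small $\sigma$, the displayed inequality improves this to $E_{\eta/2}\le2C_2\sigma$. Induction and monotone convergence finish the proof. ∎

## 4. The linear Dirichlet problem

In this section $L$ is elliptic with smooth coefficients, satisfies (3.1), and is an isomorphism $x^\delta C^{2,\theta}\to x^\delta C^{0,\theta}$ for some $\delta\in(0,\frac32)$.

### Boundary values

Let $\psi\in C_c^1(B_r(y);\mathcal T)$ satisfy $|\psi|+r|\nabla\psi|\le1$. For $s'<s<r/2$ put $v_{s',s}=(\chi_{s'}-\chi_s)\psi$. Then $\|z_1(v_{s',s})\|_{L^2}\le Cr^{n/2}$. For $f\in\mathcal Y$ we claim that
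$$\Big|\int\langle f,v_{s',s}\rangle dm\Big|\le Cr^n[f]_0^*,\qquad \lim_{s\to0}\ \sup_{s'<s}\Big|\int\langle f,v_{s',s}\rangle dm\Big|=0. \tag{4.1}$$
The first statement is immediate. If the second failed, we could add $j$ such sections with disjoint supports and suitable signs. Their pairing with $f$ would grow linearly in $j$, whereas the definition of $[f]_0^*$ bounds it by $C(1+\sqrt j)$.

For $u\in C^{2,\theta}$ with $Lu\in\mathcal Y$, define
$$A_s=\int\Big(A-\frac1nDA\Big)D\chi_s\,\frac{dx}x .$$
Pair $Lu$ with $v_{s',s}$, use $(-D^2+nD)A=nD(A-\frac1nDA)$, and integrate by parts. A tangential derivative falling on $\psi$ produces a factor $O(x/r)$. We obtain
$$n\int_X\langle A_s-A_{s'},\psi\rangle=\int\langle Lu,v_{s',s}\rangle dm+O\big(sr^{n-1}\|u\|_{C^2((0,2s)\times B_r)}\big). \tag{4.2}$$

By (4.1), $A_s$ has a weak-$*$ limit $\beta u\in L^\infty(X;\mathcal T)$ as $s\to0$, and $\|\beta u\|_\infty\le C\|u\|_{C^1}$. We will use (4.2) in the limit $s'\to0$, with $\beta u$ in place of $A_{s'}$.

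### A Liouville theorem

**Lemma 6.** *Suppose that $(-D^2+nD+V)u=e$ on $(0,x_1]$, with $u$ and $Du$ bounded. Put $q=(w,Du,D^2u)$. For $j\in\{1,2\}$ and $\eta\ge0$,*
$$\sup\frac{|q|}{x^j+\eta}\le C\sup\frac{|e|}{x^j+\eta}+Cx_1^{-j}\big(|u|+|Du|\big)(x_1),$$
*where $C$ depends only on $n$.*

*Proof.* On each eigenspace of $V$ the operator is $-(D-s_+)(D-s_-)$. Here $s_+\ge n>j$, while $s_-=0$ on $\mathcal T$ and $s_-\le-1$ on $\mathcal N$. The function $\varphi=(D-s_-)u$ satisfies
$$\varphi(x)=(x/x_1)^{s_+}\varphi(x_1)+\int_x^{x_1}(x/t)^{s_+}e(t)\,\frac{dt}t .$$
On $\mathcal T$ this bounds $DA$. On $\mathcal N$, boundedness gives $w(x)=\int_0^x(t/x)^{|s_-|}\varphi(t)\,dt/t$, which bounds $w$ and $Dw$. The equation then bounds $D^2u$. ∎

**Lemma 7.** *Suppose that $L_Hu=0$ on the half-space, that $|u|\le C(1+x^\delta)$, and that $A_s\to0$ in distributions as $s\to0$. Then $u=0$.*

*Proof.* Let $U$ be the convolution of $u$ in $y$ with any test function. For $x\le1$ all its $y$-derivatives are bounded, so $(-D^2+nD+V)U=O(x)$. Lemma 6 and the boundary condition give $U=O(x)$.

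The same holds for $\partial_yU$, which is another such convolution. So the right side is in fact $O(x^2)$, and Lemma 6 gives $U=O(x^2)$.

Consequently $x^{-3/2}|U|$ tends to zero, uniformly in $y$, as $x\to0$ and as $x\to\infty$. Suppose its supremum is positive. After horizontal translations and passage to a limit, we may assume that the supremum is attained.

Let $\Delta=\operatorname{tr}\nabla^2$. By (2.3) and Kato's inequality, $\Delta|U|\ge-2|U|$. At the maximum point, however, comparison with $x^{3/2}$ gives
$$\Delta|U|\le-\tfrac32\big(n-\tfrac32\big)|U|\le-\tfrac94|U| .$$
This is a contradiction. So $U=0$ for every test function, and $u=0$. ∎

**Proposition 8.** *For $a\in L^\infty(X;\mathcal T)$ and $f\in\mathcal Y$ there is exactly one $u=\mathcal K(a,f)\in C^{2,\theta}$ with $Lu=f$ and $\beta u=a$. It satisfies*
$$\|u\|_{\mathcal X}\le C(\|a\|_\infty+\|f\|_{\mathcal Y}).$$

*Proof.* We begin with a blow-up statement.

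$(*)$ *Let $p_j=(x_j,y_j)$ with $x_j\to0$. Suppose that $u_j\in C^{2,\theta}$, that $|u_j|\le1+(x/x_j)^\delta$, and that $\|Lu_j\|_{\mathcal Y}+\|\beta u_j\|_\infty\to0$. Then $u_j(p_j)\to0$.*

To see this, dilate $x$ and normal coordinates at $y_j$ by $x_j^{-1}$. By Schauder estimates, subsequences converge in $C^2_{\rm loc}$ to solutions of $L_Hu=0$ with $|u|\le1+x^\delta$. Apply (4.1) and (4.2) with $r$ and $s$ fixed multiples of $x_j$, and divide by $x_j^n$. In the limit, $|\int\langle A_s,\psi\rangle|\le C_\psi s$ for every test section $\psi$ and all small $s$. By Lemma 7 the limit is zero.

*Uniqueness.* Let $Lu=0$ and $\beta u=0$. Put $N_\eta=\sup|u|/(x+\eta)^\delta$, and suppose that $N_\eta\to\infty$ as $\eta\to0$. Choose points $p_\eta$, of height $x_\eta$, where the quotient is at least $N_\eta/2$. Since $u$ is bounded, $x_\eta\to0$. The tensors $u/(N_\eta(x_\eta+\eta)^\delta)$ then contradict $(*)$.

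Hence $u=O(x^\delta)$. By Schauder estimates $u\in x^\delta C^{2,\theta}$, so $u=0$.

*The estimate.* We claim that
$$\|u\|_\infty\le C(\|\beta u\|_\infty+\|Lu\|_{\mathcal Y}).$$
Otherwise there are $u_j$ with $\|u_j\|_\infty=1$ and $\|\beta u_j\|_\infty+\|Lu_j\|_{\mathcal Y}\to0$. By $(*)$, points where $|u_j|\ge\frac12$ stay in a compact set. A subsequence therefore converges to a nonzero bounded solution of $Lu=0$. By (4.2) it has $\beta u=0$, which contradicts uniqueness.

Schauder estimates and Lemma 4 upgrade the claim to the estimate in $\mathcal X$.

*Existence.* Choose smooth $a_j\to a$ weak-$*$ with $\|a_j\|_\infty\le C\|a\|_\infty$, and put $\tilde a_j=(1-\chi_1)a_j$. Then $L\tilde a_j\in xC^{0,\theta}$. So we can choose $\eta_j\to0$ such that $(1-\chi_{\eta_j})L\tilde a_j\to0$ in $\mathcal Y$. Solve
$$Lv_j=\chi_{\eta_j}(f-L\tilde a_j),\qquad v_j\in x^\delta C^{2,\theta}.$$
Then $u_j=\tilde a_j+v_j$ satisfies $\beta u_j=a_j$ and $Lu_j=\chi_{\eta_j}f+o(1)$ in $\mathcal Y$.

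By the estimate, a subsequence converges in $C^2_{\rm loc}$ to some $u\in C^{2,\theta}$ with $Lu=f$. Passing to the limit in (4.2) gives
$$n\int_X\langle A_s-a,\psi\rangle=\lim_j\int\langle f,v_{\eta_j,s}\rangle dm+O(s).$$
By (4.1), $\beta u=a$. ∎

## 5. Regularity at the boundary

In the next lemma $L$ is as in §4, but need not be the linearization of $\Phi$. The difference $\Phi-L$ is still admissible, by Lemma 1.

**Lemma 9.** *There is $c_1>0$, depending only on $g_0$, with the following property. Let $\Phi$ be of model type, and suppose that $v\mapsto\mathcal K(0,Lv-\Phi(v))$ has derivative of norm at most $\frac14$ on a small ball $\|v\|_{\mathcal X}\le\rho$. Let $\Phi(u)=0$, with $\|u\|_{\mathcal X}\le c_1\rho$ and $u\in C^{k,\theta}$ for all $k$. If $\beta u$ is smooth on an open set $U$, then $u\in\mathcal A$ locally over $U$.*

*Proof.* Let $Z$ be a vector field on $X$ with compact support in $U$. Let $\tau_t$ be pullback by the flow of $(1-\chi_2)Z$, lifted to $\mathcal T\oplus\mathcal N$ by $h_0$-parallel transport. For $|t|$ small, depending on $Z$, the norm of $\tau_t$ on $\mathcal X$ is bounded independently of $Z$. We choose $c_1$ so that $\tau_tu$ lies in the open $\rho$-ball for such $t$.

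On $\{x\le2\}$, $\tau_t$ preserves the splitting and commutes with $D$. It conjugates $D_i$ to $\sum_jc_{ij}(t,y)D_j$ plus $x$ times a zeroth-order term. It therefore preserves both the term $nDA$ and the class of admissible operators.

Put $\Phi_t=\tau_t\Phi\tau_t^{-1}$. By Lemma 1, $\Phi_t-L$ is admissible, with coefficients smooth in $t$. Also $t\mapsto\tau_t\beta u$ is smooth into $L^\infty$. By Lemma 2, the map
$$v\longmapsto\mathcal K\big(\tau_t\beta u,\ Lv-\Phi_t(v)\big)$$
is smooth in $(t,v)$, and is $\frac12$-Lipschitz on the ball for small $t$.

The tensor $\tau_tu$ is a fixed point of this map. It must therefore coincide with the smooth curve of fixed points given by the implicit function theorem at $(0,u)$. Differentiating at $t=0$ shows that $\nabla_Z^ju$ is bounded for every $j$.

By hypothesis $D^ju$ is bounded too. So all pure derivatives of $u$ in the coordinates $(\log x,y)$ are bounded, locally over $U$. Interior estimates for the elliptic operators $\sum_\mu\partial_\mu^{2j}$ then bound the mixed derivatives. ∎

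**Lemma 10.** *Suppose that, near an open set $U\subset X$, the tensor $u$ lies in $\mathcal A$, is small in $C^2$, solves an equation of model type, and satisfies $\mathcal E(g_u)=0$. Then $u$ extends continuously to $U$, with boundary value a smooth section $a$ of $\mathcal T$. Locally over $U$, the metric $g_u$ has a Fefferman–Graham expansion for every smooth $\gamma=e^{2\omega_0}\gamma_a$.*

*Proof.* *Decay.* All entries of $z(u)$ that contain a tangential derivative are $O(x)$. Since $F(A,0)=0$, the equation has the form in Lemma 6, with
$$|e|\le C\|u\|_{C^2}|q|+C'x ,$$
where $C$ depends only on $F$. Apply Lemma 6 with $j=1$ and $\eta>0$, absorb the first term, and let $\eta\to0$. We get $q=O(x)$.

So $u=a+O(x)$ for a smooth section $a$ of $\mathcal T$. Interpolation with the bounds in $\mathcal A$ gives $u-a\in x^{1/2}\mathcal A$ locally over $U$.

*Geodesic coordinates.* We seek $\hat x=xe^\omega$ with $|d\log\hat x|_{g_u}=1$ and $\omega|_U=\omega_0$. Solving this equation for $D\omega$ gives
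$$D\omega=x^{1/2}\,\mathfrak h(x,y,\partial_y\omega).$$
All derivatives of $\mathfrak h$ in $(\log x,y,\partial_y\omega)$ are bounded, for small $x$ and bounded $\partial_y\omega$.

In the time variable $x^{1/2}$ this is a Hamilton–Jacobi equation whose Hamiltonian is uniformly smooth in position and momentum. The method of characteristics gives a solution $\omega\in\omega_0+x^{1/2}\mathcal A$.

The gradient lines of $\hat x$ satisfy $dy/dx\in\mathcal A$. Their endpoints therefore define coordinates $\hat y\in y+x\mathcal A$. This change of coordinates preserves $\mathcal A$. Dropping the hats, we have
$$g_u=x^{-2}(dx^2+h),\qquad h-\gamma\in x^{1/2}\mathcal A .$$

*The expansion.* Put $S=\frac12h^{-1}Dh\in x^{1/2}\mathcal A$. The shape operator of the slices is $-I+S$. By the Riccati, Gauss and Codazzi equations:

* the radial part of $K$ is $-DS+2S-S^2$;
* the tangential part is $x^2R_h$ plus terms linear and quadratic in $S$;
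* the mixed part is linear in $x\nabla S$.

By reflection in the normal direction, each monomial in the tangential and normal blocks of $Q(K)$ has an even number of mixed factors. These two blocks of (1.1) therefore read
$$(D-n)S-(\operatorname{tr}S)I=\mathcal R_1,\qquad (D-2)\operatorname{tr}S=\mathcal R_2 .$$
Here the $\mathcal R_i$ are polynomials in $x^2$, $h^{\pm1}$, $S$, $DS$ and their tangential derivatives. Each monomial contains either $x^2$ or at least two factors from $\{S,DS\}$.

Taking the trace of the first equation and subtracting gives $(2n-2)\operatorname{tr}S=\mathcal R_2-\operatorname{tr}\mathcal R_1$. Hence
$$Dh=2hS,\qquad (D-n)S=\mathcal R, \tag{5.1}$$
with $\mathcal R$ of the same form.

Suppose $h$ has a finite expansion in integer powers of $x$ and $\log x$, with remainder in $x^b\mathcal A$ for some $b\ge\frac12$. Then $\mathcal R$ has such an expansion with remainder in $x^{b+1/2}\mathcal A$. Integrating (5.1) gives an expansion of $h$ with remainder in $x^{b'}\mathcal A$, for any $b'<b+\frac12$. The integration constant contributes $x^n$ times a smooth tensor. Iterating gives a full expansion.

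The order-$j$ part of $\mathcal R$ involves only coefficients of order less than $j$. For $j\ne n$, the operator $D-n$ is invertible on $x^j\mathbb R[\log x]$ and preserves the degree in $\log x$. By induction, the terms below order $n$ are even, free of logarithms, and determined by $\gamma$.

For odd $n$, parity shows that $\mathcal R$ has no term of order $n$, so logarithms never appear. For even $n$, that term produces $x^n\log x$. All later terms are determined once $h_{n,0}$ is known. ∎

## 6. Proof of Theorem A

We use the following standard barrier principle, which follows from Kato's inequality, the generalized maximum principle, exhaustion and Schauder estimates; see [12, §3].

Let $\mathcal V$ be a symmetric bundle endomorphism with all derivatives bounded. Suppose $\mathcal V\ge b$ for a function $b$ satisfying $(-\Delta+b)x^\delta\ge c\,x^\delta$, where $c>0$ is a constant. Then
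$$\nabla^*\nabla+\mathcal V:\ x^\delta C^{k+2,\theta}\to x^\delta C^{k,\theta}$$
is an isomorphism.

**Lemma 11.** *Let $g_0$ be a background. Let $\Lambda\ge0$ be smooth and compactly supported, with $\Lambda-\operatorname{Ric}(g_0)>0$. If $g$ is smooth and $\|g-g_0\|_{2,\theta}$ is small, there is a smooth diffeomorphism $f=\exp Y$ such that*
$$\|Y\|_{3,\theta}+\|f_*g-g_0\|_{2,\theta}\le C\|g-g_0\|_{2,\theta},$$
*and $W(f_*g)=0$ outside $f(\operatorname{supp}\Lambda)$.*

*Proof.* Let $\mathfrak t(g,Y)$ be the tension field of $\exp Y:(M,g)\to(M,g_0)$, transported back to the base point. This is a smooth map $C^{2,\theta}\times C^{3,\theta}\to C^{1,\theta}$ near $(g_0,0)$.

The $Y$-derivative of $\Lambda Y-\mathfrak t(g,Y)$ at $(g_0,0)$ is $\nabla^*\nabla-\operatorname{Ric}+\Lambda$. It is invertible by the barrier principle with $\delta=0$. So the equation $\mathfrak t(g,Y)=\Lambda Y$ has a unique small solution, which satisfies the stated bound and is smooth by ellipticity.

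The map $\exp Y$ is a proper local diffeomorphism homotopic to the identity, hence a diffeomorphism. ∎

**Proof of (1).** Let $\Phi$ be the operator (2.2). Then $\Phi(0)=0$, and $L=d\Phi(0)$ satisfies the hypotheses of §4. By Lemma 2, $N:\mathcal X\to\mathcal Y$ is smooth near $0$, with $N(0)=0$ and $dN(0)=0$.

By Proposition 8 and the implicit function theorem, the equation
$$u=\mathcal K(a,-N(u)) \tag{6.1}$$
has a unique small solution $u_a\in\mathcal X$ when $\|a\|_\infty$ is small. It depends smoothly on $a$, and $\|u_a\|_{\mathcal X}\le C\|a\|_\infty$. Put $g_a=g_{u_a}$. Elliptic regularity gives $u_a\in C^{k,\theta}$ for every $k$.

Since $2\mathcal E(g_a)=\mathcal L_Wg_a$, the Bianchi identity gives $\Delta W+\operatorname{Ric}(W)=0$ with respect to $g_a$. For small $a$, the Ricci curvature of $g_a$ is uniformly negative, so $\Delta|W|^2\ge c|W|^2$ for some $c>0$. As $W$ is bounded, the Omori–Yau maximum principle gives $W=0$. Thus $\mathcal E(g_a)=0$.

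It remains to prove nontangential convergence. The measure $\nu=|z(u_a)|^2dm$ is finite on the collar. By the Vitali covering lemma, for all $t,\eta>0$,
$$\operatorname{vol}\Big\{y:\ \limsup_{r\to0}r^{-n}\nu(T_r(y))>t\Big\}\le Ct^{-1}\nu(\{x<\eta\}).$$
Letting $\eta\to0$ shows that $r^{-n}\nu(T_r(y))\to0$ for almost every $y$.

Fix such a $y$ that is also a Lebesgue point of $a$, and dilate about $y$ by $r_j^{-1}\to\infty$. Any subsequential $C^2_{\rm loc}$ limit of $u_a$ has $z=0$, so it is a constant $A_\infty\in\mathcal T$.

Use (4.2) with $r=r_j$ and $s=tr_j$, and divide by $r_j^n$. By (3.2), the term involving $Lu_a=-N(u_a)$ tends to zero, uniformly in $s'$. Thus
$$\Big|\int\langle A_\infty-a(y),\psi\rangle\Big|\le Ct$$
for all small $t$, and so $A_\infty=a(y)$. This holds for every sequence $r_j\to0$, which proves nontangential convergence at $y$.

**Proof of (2).** By Lemma 11 with $\Lambda=0$, we may assume that $W(g)=0$. Write $g=g_u$, so that $\Phi(u)=0$. By Lemma 5, $u$ is small in $\mathcal X$. Hence $N(u)\in\mathcal Y$, and $a=\beta u$ is defined and small. By the uniqueness in Proposition 8, $u$ solves (6.1). Therefore $u=u_a$.

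Now suppose that $f^*g_a=g_{a'}$, with $f$ at bounded distance from the identity. Dilate about a point $y$ where both metrics converge nontangentially. A subsequence of the dilated maps converges to an isometry between the hyperbolic metrics $x^{-2}(dx^2+\gamma_{a'}(y))$ and $x^{-2}(dx^2+\gamma_a(y))$.

This isometry is at bounded distance from the identity, so its boundary map is the identity. That boundary map is conformal. Hence $a(y)=a'(y)$ for almost every $y$.

**Proof of (3).** For small $\varepsilon$, Lemmas 9 and 10 give the expansion over $U$. In particular, $u_a$ is continuous up to $X$ when $a$ is smooth.

If $a$ is continuous, approximate it uniformly by smooth sections $a_j$. Then $u_{a_j}\to u_a$ uniformly, so $u_a$ is continuous up to $X$. ∎

## 7. Proof of Theorem B

Take a background $g_0$ on $X\times[0,1]$ that equals $x^{-2}(dx^2+\gamma)$ near each end, and place a copy of $g$ at each end.

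**Step 1: $g$ has bounded geometry near $X$.** The metric $g$ is uniformly equivalent to $g_0$ near $X$, so its unit balls do not collapse. Its curvature is bounded. It therefore has harmonic charts of uniform size, with uniform $W^{2,p}$ bounds for $p<\infty$ [2].

In these charts (1.1) reads
$$g^{\mu\nu}\partial_\mu\partial_\nu g=q(g,\partial g)+2Q(K_g),$$
with $q$ smooth. Differentiating once gives a linear system for $\partial g$. Its leading part is the Laplacian plus a perturbation of size $O(|K_g|)$, and its other terms are bounded in $L^p$.

Since $K_g\to0$, the $L^p$ estimates give uniform $W^{3,p}$ bounds near $X$. Schauder estimates then bound all derivatives.

Let $G$ be the boundary value of $x^2g$. Dilations of $g$ about points tending to $y\in X$ converge locally uniformly to $x^{-2}G(y)$. This metric has constant curvature $-|dx|^2_{G(y)}$. It is isometric to the corresponding smooth pointed limit, so $|dx|_G=1$.

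Suppose instead that $g$ is Einstein, with no curvature assumption. The same uniform convergence shows that, near $X$, all balls below a fixed radius have almost Euclidean volume. With bounded Ricci curvature, this gives a lower bound on the harmonic radius [2, §3]. The limits are then smooth Einstein limits of constant curvature, and so $K_g\to0$. This proves the last sentence of the theorem.

**Step 2: we may assume that $g-g_0\to0$ with all derivatives.** Since $|dx|_G=1$, we can write
$$G=dx^2+e^{2\omega}\gamma(dy+B\,dx,\ dy+B\,dx),$$
with a continuous function $\omega$ and a continuous vector field $B$ on $X$. Extend them inward by mollifying at scale $x$. Then $D_\mu\omega\to0$ and $D_\mu B\to0$. The map
$$f_0(x,y)=\big(xe^{-\omega},\ \exp^\gamma_y(xB)\big)$$
is at bounded distance from the identity, and $|f_0^*g_0-g|_g\to0$.

Define $f_1(p)$ to be the $g_0$-center of mass [14] of the image under $f_0$ of a smooth radial probability measure on a $g$-ball about $p$ of fixed small radius. Both metrics have bounded geometry, so all derivatives of $f_1$ are bounded.

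Along any sequence of points tending to $X$, source and target subconverge to hyperbolic space, and $f_0$ subconverges to an isometry. Radial averaging fixes isometries of hyperbolic space. Hence $f_1$ subconverges smoothly to the same isometry.

Since $f_1$ is at bounded distance from the identity, it follows that, near $X$, it is an injective local diffeomorphism whose image contains a collar. Replace $g$ by $(f_1)_*g$. Now all $g_0$-covariant derivatives of $g-g_0$ tend to zero at $X$.

**Step 3: the gauge.** Cut off $g-g_0$ outside a thin collar, so that it is globally small. Apply Lemma 11 with a suitable compactly supported $\Lambda$. By elliptic regularity, all derivatives of $Y$ are bounded.

Any limit of $Y$ at infinity is a small field $Y_\infty$ on hyperbolic space for which $\exp Y_\infty$ is harmonic. It vanishes, by the uniqueness in the proof of Lemma 11.

We may therefore assume that $g=g_u$, where $\Phi(u)=0$ and $\mathcal E(g_u)=0$ near $X$, and where $u\to0$ at $X$ with all derivatives.

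**Step 4: tangential regularity.** Put
$$L'=\nabla^*\nabla-2+2g_0\operatorname{tr}+\Lambda' .$$
Since $\frac54(n-\frac54)>2$, we can choose a smooth compactly supported $\Lambda'\ge0$ such that the barrier principle applies with $\delta=\frac54$. Then $L'$ satisfies the hypotheses of §4.

Let $\tilde u=(1-\chi_\eta)u$, with $\eta$ small, and consider $\Phi(\tilde u)-\Phi(0)$. It equals $-\Phi(0)=O(x)$ for $x<\eta$. It is $O(\|\tilde u\|_{2,\theta})$ on the layer $\eta\le x\le2\eta$, and it vanishes for $x>2\eta$. So it tends to zero in $\mathcal Y$ as $\eta\to0$. By Lemma 5, $\|\tilde u\|_{\mathcal X}\to0$.

For $\eta<\eta'$ define
$$\Phi'(v)=L'v+(1-\chi_{\eta'})\big(\Phi(v)-L'v\big)-f,$$
with $f$ chosen so that $\Phi'(\tilde u)=0$. The tensor $f$ is smooth and vanishes for $x<\eta$, so $\Phi'$ is of model type.

The coefficients of $d\Phi(0)-L'$ are $O(x)$. By Lemma 2, the derivative of $\Phi'-L':\mathcal X\to\mathcal Y$ at $v$ therefore has norm $O(\eta'+\|v\|_{\mathcal X})$, independently of $f$.

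Fix $\eta'$ and $\rho$ small, and then take $\eta$ small. Lemma 9 applies to $\Phi'$, $L'$ and $\tilde u$, with $\beta\tilde u=0$. Hence $u\in\mathcal A$, and Lemma 10 gives the expansion. The geodesic coordinates in that lemma are determined by $\gamma$, so they are defined along all of $X$.

Each diffeomorphism we used is at bounded distance from the identity, and so extends continuously by the identity on $X$. ∎

## 8. Proof of Corollary C

(i) By Lohkamp [18], smooth metrics of negative scalar curvature are $C^0$-dense among the metrics on any closed manifold of dimension at least three. Apply Theorem A on the hyperbolic ball to such metrics near the round one. The fillings satisfy $|\sec+1|\le C\|a\|_\infty$. On the other hand, metrics $C^{1,1}$-close to the round one have positive scalar curvature.

(ii) By Gursky, Han and Stolz [13, Theorem 1.2], the space of Yamabe-positive metrics on $S^{4k-1}$, $k\ge2$, has a component none of whose members is the conformal infinity of a $C^2$ conformally compact Einstein metric on the ball.

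Choose $h$ in this component. After an isotopy, we may assume that $h$ agrees with the round metric to first order at one point. Interpolate between the two metrics in a small ball about that point. The change is $C^1$-small and the curvature stays bounded as the ball shrinks. Hence the first eigenvalue of the conformal Laplacian stays positive along the interpolation. So the component contains a metric that is round on a cap.

Pull this metric back by Möbius dilations. We obtain smooth non-fillable classes that are round outside arbitrarily small caps. The corresponding tensors $a$ are uniformly bounded, so they tend to zero in every $L^p$ with $p<\infty$. ∎
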